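\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\st}[1]{\mathbf{#1}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\DMod}{\mathbf{DMod}}
\newcommand{\Hol}{\mathbf{DMod}_{\mathrm{hol}}}
\newcommand{\HH}{\operatorname{HH}^{\bullet}}
\newcommand{\GdR}{\Gamma_{\mathrm{dR}}}
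\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}

\title[Hochschild cohomology via the compact torus]{Hochschild cohomology of D-modules on torus quotients via the compact torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Koppensteiner's theorem that the Hochschild cohomology algebra of the category of D-modules on a torus quotient stack can be computed on the loop space.
  Over small neighborhoods of points of the diagonal, the action map of a complex torus retracts onto the action map of its maximal compact subgroup.
  The latter map is proper, so the theorem follows from proper base change.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Hochschild cohomology $\HH(\st C)$ of a dg category $\st C$ is the endomorphism algebra of its identity functor.
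It acts on every object of $\st C$, and this action gives rise to a theory of supports \cite{BIK}.
When $\st C$ is the category of D-modules on a stack $\st X$, one would therefore like to read off this algebra from the geometry of $\st X$.

Let $\Delta\colon \st X \to \st X\times\st X$ be the diagonal and $k_{\st X}$ the constant D-module.
Integral kernels and Verdier duality give
\[
    \HH\bigl(\DMod(\st X)\bigr) \cong \GdR\bigl(\st X,\,\Delta^!\Delta_!k_{\st X}\bigr)^{\op}.
\]
The loop space $\sh L\st X = \st X\times_{\st X\times\st X}\st X$, with its two projections $p_1$ and $p_2$, is a groupoid over $\st X$, and there is a base change morphism
\begin{equation}\label{eq:intro}
    p_{1,!}p_2^!k_{\st X} \longrightarrow \Delta^!\Delta_!k_{\st X}.
\end{equation}
It would be invertible if $\Delta$ were proper, but an affine stabilizer of positive dimension rules out properness.
Koppensteiner showed that for torus quotients the loop space nevertheless gives the right answer.

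\begin{theorem}[{\cite[Theorem~1.1]{Kop}}]\label{thm:main}
    Let $k$ be an algebraically closed field of characteristic $0$, and let $\st X = X/G$ be the quotient of a normal quasi-projective $k$-variety by a torus $G\cong\Gm^r$.
    The groupoid $\sh L\st X$ makes $\GdR(\st X,\,p_{1,!}p_2^!k_{\st X})$ a dg algebra, and \eqref{eq:intro} induces a canonical isomorphism of dg algebras
    \[
        \HH\bigl(\DMod(\st X)\bigr) \cong \GdR\bigl(\st X,\,p_{1,!}p_2^!k_{\st X}\bigr)^{\op}.
    \]
\end{theorem}

The only earlier proof known to us is that of \cite{Kop}.
It reduces the theorem to base change statements on the nerve of $\sh L\st X$, and carries these through open covers, locally closed immersions, products and fiber products over $\st BG$.
The last step rests on results of Ben-Zvi and Nadler on tensor products of categories of D-modules \cite{BN}.
The remaining case $\Aff^1/\Gm$ is treated with the contraction principle of Drinfeld and Gaitsgory \cite{DG15}.

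We keep the reduction to base change and the passage to an affine cover, and replace the other steps by one homotopy.
Over $\CC$, the diagonal of $X/G$ is presented by the action map
\[
    a\colon G\times X\to X\times X, \qquad (t,x)\mapsto(x,tx).
\]
Write $t=u\rho$, with $u$ in the compact torus $K=(S^1)^r$ and $\rho\in\RR_{>0}^r$.
If $B\subset X$ is a box in polar coordinates, then $(u\rho,x)\mapsto(u\rho^s,x)$, $0\le s\le 1$, retracts $a^{-1}(B\times B)$ onto its intersection with $K\times X$.
Hence along the diagonal we may replace $G$ by $K$, whose action map is proper.
This treats all ranks, all weights and all levels of the nerve at once.
Unlike the proof in \cite{Kop}, the argument is transcendental: we return to D-modules by the Riemann--Hilbert correspondence.

The property of boxes that we use is a variant of Heinzner's orbital convexity \cite{Hei} (see also \cite[Section~1.1]{Sja}), in which $K$-invariance is dropped.
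Passing to a maximal compact subgroup to gain properness is a familiar device for equivariant sheaves; see for instance \cite{Jos}.
A related base change theorem, for good moduli space morphisms, is proved by other means in \cite{Kin}.
We use no results from these papers or from \cite{Kop}.

\subsection*{Contents}

Section~\ref{sec:dmod} collects the standard facts about D-modules that we need.
Sections~\ref{sec:groupoids} and~\ref{sec:HH} are formal: they describe the algebra structure in Theorem~\ref{thm:main} and reduce the theorem to base change.
The geometric argument is in Section~\ref{sec:action}, which can be read on its own.
Section~\ref{sec:torus} concludes the proof.

\section{D-modules and base change}\label{sec:dmod}

Schemes and stacks are of finite type over $k$, and stacks have schematic diagonal and affine stabilizers.
D-modules do not see derived structures, so we take classical fiber products.
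All functors are derived, and $\Hom$ denotes the complex of morphisms in a dg category.
Our reference for D-modules on stacks is \cite{DG13}.

We write $\Hol(\st X)\subset\DMod(\st X)$ for the full subcategory of bounded complexes with holonomic cohomology.
On these categories a schematic morphism $f$ induces adjoint pairs $(f_!,f^!)$ and $(f^*,f_*)$, which are exchanged by Verdier duality $\DD$.
Duality also exchanges $k_{\st X}$ with the dualizing module $\omega_{\st X}$, and $\GdR(\st X,-)=\Hom(k_{\st X},-)$.
For smooth $f$, the functors $f^!$ and $f^*$ agree up to shift.

Consider a Cartesian square of schematic morphisms
\begin{equation}\label{eq:square}
    \begin{tikzcd}
        \st A' \arrow{r}{g'} \arrow{d}[swap]{f'} & \st A \arrow{d}{f} \\
        \st Y \arrow{r}{g} & \st S
    \end{tikzcd}
\end{equation}
and let $\sh F\in\Hol(\st A)$.
The unit of $(f_!,f^!)$ gives a morphism $g'^!\sh F\to g'^!f^!f_!\sh F=f'^!g^!f_!\sh F$, whose adjoint is the \emph{base change morphism}
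\begin{equation}\label{eq:bc}
    f'_!g'^!\sh F\longrightarrow g^!f_!\sh F.
\end{equation}
Its Verdier dual is the usual morphism $g^*f_*\DD\sh F\to f'_*g'^*\DD\sh F$.

\begin{definition}
    The pair $(f,\sh F)$ \emph{satisfies base change along $g$} if \eqref{eq:bc} is invertible.
\end{definition}

By smooth base change this always holds when $g$ is smooth.
Given a further schematic morphism $h\colon\st Z\to\st Y$, let $h'$ and $f''$ be the projections of $\st A'\times_{\st Y}\st Z$ to $\st A'$ and $\st Z$.
The base change morphism along $gh$ is the composition
\begin{equation}\label{eq:paste}
    f''_!h'^!g'^!\sh F\longrightarrow h^!f'_!g'^!\sh F\longrightarrow h^!g^!f_!\sh F.
\end{equation}

\begin{lemma}\label{lem:smooth}
    In the situation above the following hold.
    \begin{enumerate}
        \item\label{it:target} If $g$ is smooth, then $(f,\sh F)$ satisfies base change along $gh$ if and only if $(f',g'^!\sh F)$ does along $h$.
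        \item\label{it:source} If $(f,\sh F)$ satisfies base change along $gh$ for all $h$ in a smooth cover of $\st Y$, then it does along $g$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    In case~\ref{it:target} the second arrow of \eqref{eq:paste} is invertible.
    In case~\ref{it:source} the first arrow is invertible, and isomorphisms can be detected on a smooth cover.
\end{proof}

To pass to topology we use two standard facts about D-modules on affine schemes.
As usual, singular schemes are handled by embedding them into smooth ones.
\begin{itemize}
    \item Extension of scalars between algebraically closed fields commutes with $f_!$, $f^!$, $f^*$ and $f_*$. Being faithfully flat, it sends nonzero objects to nonzero objects.
    \item Over $\CC$, these four functors preserve regular holonomic complexes. The de Rham functor is an equivalence from regular holonomic complexes to algebraically constructible complexes on the space of complex points, and it commutes with the four functors \cite[Chapters~6 and~7]{HTT}.
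\end{itemize}

\begin{lemma}\label{lem:comparison}
    Suppose that \eqref{eq:square} is a square of affine schemes $A'$, $A$, $Y$, $S$, defined over an algebraically closed subfield $k_0\subset k$, and fix an embedding $k_0\subset\CC$.
    If the morphism of complexes of sheaves $g^*f_*\omega_{A(\CC)}\to f'_*g'^*\omega_{A(\CC)}$ on $Y(\CC)$ is invertible, then $(f,k_A)$ satisfies base change along $g$.
\end{lemma}

\begin{proof}
    Factor $g$ over $k_0$ as a closed immersion $Y\to\Aff^N\times S$ followed by the projection.
    By Lemma~\ref{lem:smooth}\ref{it:target}, which holds equally for constructible sheaves, we may replace $f$ by $\id_{\Aff^N}\times f$ and assume that $g$ is a closed immersion.
    Let $j$ be the open immersion complementary to $g'$.
    Since $f'_*=g^*g_*f'_*=g^*f_*g'_*$, the morphism $g^*f_*\omega\to f'_*g'^*\omega$ is obtained by applying $g^*f_*$ to the second arrow of the triangle
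    \[
        j_!j^*\omega\longrightarrow\omega\longrightarrow g'_*g'^*\omega.
    \]
    Thus, for D-modules as well as for sheaves, it is invertible exactly when $g^*f_*j_!j^*\omega=0$.
    By the two facts above, this vanishing passes from sheaves to D-modules over $\CC$, then to $k_0$, and then to $k$.
    Now apply Verdier duality.
\end{proof}

\section{Groupoids and convolution}\label{sec:groupoids}

Let $f\colon\st X\to\st S$ be schematic.
The groupoid $\st X\times_{\st S}\st X\rightrightarrows\st X$ has nerve
\[
    \st G_n=\st X\times_{\st S}\dots\times_{\st S}\st X \qquad (n+1\text{ factors}),
\]
with structure maps $\pi_n\colon\st G_n\to\st S$.
Its unit is the diagonal $e\colon\st X\to\st G_1$ and its composition law is $p_{13}\colon\st G_2\to\st G_1$.
Define endofunctors of $\Hol(\st X)$ by
\[
    P=p_{1,!}p_2^!, \qquad
    Q=p_{1,!}\,p_{12,!}\,p_{23}^!\,p_2^!=p_{1,!}\,p_{13,!}\,p_{13}^!\,p_2^!.
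\]
The base change morphism $p_{12,!}p_{23}^!\to p_2^!p_{1,!}$ gives $c\colon Q\to P^2$, and the counit $p_{13,!}p_{13}^!\to\id$ gives $m\colon Q\to P$.
If $c$ is invertible on $\sh F$, the \emph{convolution} of $\phi,\psi\colon\sh F\to P\sh F$ is
\begin{equation}\label{eq:convolution}
    \sh F\xrightarrow{\ \psi\ }P\sh F\xrightarrow{\ P\phi\ }P^2\sh F\xrightarrow{\ m\circ c^{-1}\ }P\sh F.
\end{equation}

To obtain a dg algebra, with all higher coherences, one realizes convolution as composition of endomorphisms of a free module.
The category of modules over the groupoid is the limit under $!$-pullbacks
\[
    \st M=\lim_{[n]}\Hol(\st G_n).
\]
An object $\sh N=(\sh N_n)$ has an action map $\alpha\colon P\sh N_0\to\sh N_0$, adjoint to $p_2^!\sh N_0\cong\sh N_1\cong p_1^!\sh N_0$.
Under adjunction, the cocycle condition for this isomorphism becomes
\begin{equation}\label{eq:cocycle}
    \alpha\circ P\alpha\circ c=\alpha\circ m.
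\end{equation}

\begin{definition}\label{def:free}
    A \emph{free module} on $\sh F\in\Hol(\st X)$ is an object $\sh E\in\st M$ with a morphism $\eta\colon\sh F\to\sh E_0$ such that
    \begin{enumerate}
        \item\label{it:universal} restriction along $\eta$ is an isomorphism $\Hom_{\st M}(\sh E,\sh N)\to\Hom(\sh F,\sh N_0)$ for every $\sh N\in\st M$;
        \item\label{it:underlying} the morphism $\beta=\alpha\circ P\eta\colon P\sh F\to\sh E_0$ is invertible.
    \end{enumerate}
    If a free module exists, the \emph{algebra structure induced by the groupoid} on $\Hom(\sh F,P\sh F)$ is the one given by
    \[
        \Hom(\sh F,P\sh F)\cong\Hom(\sh F,\sh E_0)\cong\End_{\st M}(\sh E).
    \]
\end{definition}

By~\ref{it:universal} a free module is unique, so this algebra depends only on $\sh F$ and on the simplicial stack $\st G_\bullet$.

\begin{remark}\label{rem:product}
    This is the algebra structure of \cite[Section~3]{Kop}.
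    There $P$ is made a monad by \cite[Theorem~4.7.5.2]{HA}, that is, by identifying it through $\beta$ with the monad of the free--forgetful adjunction for modules over the groupoid.
    One can also check directly that the product is \eqref{eq:convolution} when $c$ is invertible on $\sh F$.
    Let $\tilde\phi\in\End_{\st M}(\sh E)$ correspond to $\phi$, so that $\tilde\phi_0\circ\eta=\beta\circ\phi$.
    By \eqref{eq:cocycle} and naturality, $\alpha\circ P\beta\circ c=\beta\circ m$.
    Hence
    \[
        \beta\circ(\phi\cdot\psi)
        =\tilde\phi_0\circ\beta\circ\psi
        =\alpha\circ P\beta\circ P\phi\circ\psi
        =\beta\circ m\circ c^{-1}\circ P\phi\circ\psi.
    \]
\end{remark}

The next proposition is the standard Beck--Chevalley descent argument (compare \cite[Section~4.7.5]{HA}), carried out for a single object.

\begin{proposition}\label{prop:formal}
    Suppose that $(f,\sh F)$ satisfies base change along $\pi_n$ for all $n\ge0$.
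    Then $c$ is invertible on $\sh F$, the free module on $\sh F$ exists, and the base change morphism $P\sh F\to f^!f_!\sh F$ induces an isomorphism of dg algebras
    \[
        \Hom(\sh F,P\sh F)\cong\End(f_!\sh F).
    \]
\end{proposition}

\begin{proof}
    The claim about $c$ follows from \eqref{eq:paste} with $g=\pi_0=f$ and $h=p_2$, since then $gh=\pi_1$.

    Consider the functor $\pi^!=(\pi_n^!)_n\colon\Hol(\st S)\to\st M$.
    Put $\sh E=\pi^!f_!\sh F$ and let $\eta\colon\sh F\to f^!f_!\sh F=\sh E_0$ be the unit.
    Then $\beta$ is the base change morphism along $\pi_0$, so condition~\ref{it:underlying} of Definition~\ref{def:free} holds.

    For condition~\ref{it:universal} we use the Cartesian squares
    \[
        \begin{tikzcd}
            \st G_{n+1} \arrow{r}{v} \arrow{d}[swap]{d} & \st X \arrow{d}{f} \\
            \st G_n \arrow{r}{\pi_n} & \st S,
        \end{tikzcd}
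    \]
    where $v$ is the projection to the last factor and $d$ omits that factor.
    They are functorial in $[n]$.
    The simplicial stack $\st G_{\bullet+1}$ is the \v Cech nerve of $p_2\colon\st G_1\to\st X$, and the section $e$ splits it.
    Therefore
    \[
        v^!\colon\Hol(\st X)\longrightarrow\st M'=\lim_{[n]}\Hol(\st G_{n+1})
    \]
    is an equivalence \cite[Lemma~6.1.3.16]{Lur}, with inverse $\sh N'\mapsto e^!\sh N'_0$.
    This inverse takes $d^!\sh N$ to $\sh N_0$, and it takes $v^!\eta\colon v^!\sh F\to v^!f^!f_!\sh F=d^!\sh E$ to $\eta$.
    So the map in~\ref{it:universal} is identified with
    \[
        \Hom_{\st M}(\sh E,\sh N)\longrightarrow\Hom_{\st M'}(v^!\sh F,d^!\sh N),
        \qquad \phi\mapsto d^!\phi\circ v^!\eta.
    \]
    This is the limit over $[n]$ of the maps
    \[
        \Hom(\pi_n^!f_!\sh F,\sh N_n)\longrightarrow\Hom(v^!\sh F,d^!\sh N_n)\cong\Hom(d_!v^!\sh F,\sh N_n).
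    \]
    Each of them is composition with the base change morphism along $\pi_n$, hence is invertible.
    Thus $\sh E$ is free on $\sh F$.

    Finally, the functor $\pi^!$ gives a morphism of dg algebras $\End(f_!\sh F)\to\End_{\st M}(\sh E)$.
    Its composition with $\End_{\st M}(\sh E)\cong\Hom(\sh F,f^!f_!\sh F)$ is the adjunction isomorphism, so it is invertible.
\end{proof}

\section{Hochschild cohomology via kernels}\label{sec:HH}

By \cite[Section~8.4]{DG13}, the dg category of continuous endofunctors of $\DMod(\st X)$ is canonically equivalent to $\DMod(\st X\times\st X)$, and the identity functor corresponds to $\Delta_*\omega_{\st X}$.
This object is holonomic, with Verdier dual $\Delta_!k_{\st X}$.
Hence
\begin{equation}\label{eq:kernel}
    \HH\bigl(\DMod(\st X)\bigr)\cong\End(\Delta_*\omega_{\st X})\cong\End(\Delta_!k_{\st X})^{\op}.
\end{equation}

\begin{corollary}\label{cor:criterion}
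    Suppose that $(\Delta,k_{\st X})$ satisfies base change along $\Delta\circ q$ for every schematic morphism $q\colon\st Y\to\st X$.
    Then \eqref{eq:intro} induces an isomorphism of dg algebras
    \[
        \HH\bigl(\DMod(\st X)\bigr)\cong\GdR\bigl(\st X,\,p_{1,!}p_2^!k_{\st X}\bigr)^{\op},
    \]
    for the algebra structure induced by the groupoid $\sh L\st X$.
\end{corollary}

\begin{proof}
    Take $f=\Delta$ and $\sh F=k_{\st X}$ in Section~\ref{sec:groupoids}.
    Then $\st G_1=\sh L\st X$ and $\Hom(\sh F,P\sh F)=\GdR(\st X,\,p_{1,!}p_2^!k_{\st X})$.
    Each $\pi_n$ is isomorphic to the composition of $\Delta$ with a projection $\st G_n\to\st X$, which is schematic.
    So Proposition~\ref{prop:formal} applies, and we combine it with \eqref{eq:kernel}.
\end{proof}

\section{Base change for the action map}\label{sec:action}

In this section we work with sheaves of vector spaces on locally compact Hausdorff spaces.
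Let $G=(\CC^\times)^r$ act on $\CC^N$ through algebraic characters $\chi_1,\dots,\chi_N$, and let $X\subset\CC^N$ be a closed $G$-stable subset.
Put $K=(S^1)^r$.
For $t=u\rho\in G$, with $u\in K$ and $\rho\in\RR_{>0}^r$, set
\[
    t_s=u\rho^s \qquad (0\le s\le1).
\]
This is a strong deformation retraction of $G$ onto $K$.
For any character $\chi$, the number $\chi(t_s)$ has the same argument as $\chi(t)$ and has modulus $|\chi(t)|^s$.

A \emph{box} is a set $B=X\cap(D_1\times\dots\times D_N)$, where each $D_i\subset\CC$ is either an open disc centered at $0$ or an annular sector
\[
    \{z\in\CC^\times : |z|\in J,\ z/|z|\in\Theta\},
\]
with $J$ an open interval and $\Theta$ an open arc.
Boxes form a basis of the topology of $X$.

\begin{lemma}\label{lem:box}
    Let $B$ be a box.
    If $x\in B$ and $tx\in B$, then $t_sx\in B$ for all $s\in[0,1]$.
    In particular, $tx=x$ implies $t_sx=x$.
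\end{lemma}

\begin{proof}
    We check each coordinate, and may assume $x_i\ne0$.
    The number $\chi_i(t_s)x_i$ has the same argument as $\chi_i(t)x_i$, and its modulus lies between those of $x_i$ and $\chi_i(t)x_i$.
    These two points are in $D_i$, hence so is $\chi_i(t_s)x_i$.
    For the last claim let $B$ shrink to $x$.
\end{proof}

Let $q\colon Y\to X$ be continuous, and consider the Cartesian square
\[
    \begin{tikzcd}[column sep=large]
        I \arrow{r}{g'} \arrow{d}[swap]{a'} & G\times X \arrow{d}{a} \\
        Y \arrow{r}{g=(q,q)} & X\times X,
    \end{tikzcd}
\]
where $a(t,x)=(x,tx)$ and $I=\{(t,y)\in G\times Y : t\,q(y)=q(y)\}$.

\begin{proposition}\label{prop:topological}
    Let $\sh F$ be a bounded complex of sheaves on $X$ and let $\sh M=\pr_X^*\sh F$ be its pullback to $G\times X$.
    Then $g^*a_*\sh M\to a'_*g'^*\sh M$ is invertible.
\end{proposition}

\begin{proof}
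    Let $\iota\colon K\times X\to G\times X$ be the inclusion and put $\sh M_K=\iota_*\iota^*\sh M$.
    The restriction $\sh M\to\sh M_K$ gives a commutative square
    \[
        \begin{tikzcd}
            g^*a_*\sh M \arrow{r} \arrow{d} & a'_*g'^*\sh M \arrow{d} \\
            g^*a_*\sh M_K \arrow{r} & a'_*g'^*\sh M_K.
        \end{tikzcd}
    \]
    Since $K$ is compact, $a$ is proper on $K\times X$.
    So the bottom arrow is invertible by proper base change, and it remains to treat the vertical arrows.

    We use homotopy invariance of sheaf cohomology \cite[Section~2.7]{KS}: if a space $W$ over $X$ deformation retracts onto $W_0$ through maps over $X$, then restriction from $W$ to $W_0$ is an isomorphism on cohomology with coefficients in the pullback of $\sh F$.

    On the cohomology of the stalks at $y\in Y$, the left arrow is the colimit, over boxes $B$ containing $q(y)$, of the restriction maps
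    \[
        H^\bullet(W,\sh M)\longrightarrow H^\bullet\bigl(W\cap(K\times X),\sh M\bigr),
        \qquad W=a^{-1}(B\times B).
    \]
    By Lemma~\ref{lem:box}, the homotopy $(t,x)\mapsto(t_s,x)$ preserves $W$.
    It retracts $W$ onto $W\cap(K\times X)$ over $X$, so these maps are isomorphisms.

    Likewise, the right arrow is the colimit, over open neighborhoods $V$ of $y$, of the restriction maps
    \[
        H^\bullet(W',g'^*\sh M)\longrightarrow H^\bullet\bigl(W'\cap(K\times Y),g'^*\sh M\bigr),
        \qquad W'=I\cap(G\times V).
    \]
    By the last claim of Lemma~\ref{lem:box}, the homotopy $(t,y)\mapsto(t_s,y)$ preserves $W'$.
    So these maps are isomorphisms too.
\end{proof}

\section{Torus quotients}\label{sec:torus}

We return to D-modules over $k$.

\begin{theorem}\label{thm:torus}
    Let $G=\Gm^r$ act on a scheme $X$ that is covered by $G$-stable affine open subsets, and put $\st X=X/G$.
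    Then $(\Delta,k_{\st X})$ satisfies base change along $\Delta\circ q$ for every schematic morphism $q\colon\st Y\to\st X$.
\end{theorem}

\begin{proof}
    Let $U\subset X$ be a $G$-stable affine open subset and $\sigma\colon U\to\st X$ the natural smooth map.
    Let $Y$ be an affine open subset of the scheme $\st Y\times_{\st X}U$, with projections $h\colon Y\to\st Y$ and $q'\colon Y\to U$.
    As $U$ and $Y$ vary, the maps $h$ form a smooth cover of $\st Y$.
    By Lemma~\ref{lem:smooth}\ref{it:source}, it is enough to prove base change along
    \[
        \Delta\circ q\circ h\cong(\sigma\times\sigma)\circ(q',q').
    \]
    The pullback of $\Delta$ along the smooth map $\sigma\times\sigma$ is the action map $a\colon G\times U\to U\times U$, and the $!$-pullback of $k_{\st X}$ to $G\times U$ is a shift of $k_{G\times U}$.
    By Lemma~\ref{lem:smooth}\ref{it:target}, we have to show that $(a,k_{G\times U})$ satisfies base change along $(q',q')$.

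    Choose generators of the algebra $k[U]$ that are eigenvectors for $G$.
    They give an equivariant closed immersion $U\subset\Aff^N$, with $G$ acting diagonally on $\Aff^N$.
    This immersion and the map $q'$ are defined over the algebraic closure $k_0$ of a finitely generated subfield of $k$, and $k_0$ embeds into $\CC$.
    The dualizing complex of $G(\CC)\times U(\CC)$ is the pullback of $\omega_{U(\CC)}[2r]$.
    So Proposition~\ref{prop:topological} verifies the hypothesis of Lemma~\ref{lem:comparison}, which gives the required base change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Sumihiro's theorem \cite{Sum}, a normal variety with a torus action is covered by stable affine open subsets.
    Apply Theorem~\ref{thm:torus} and then Corollary~\ref{cor:criterion}.
    The resulting isomorphism is canonical, since covers, coordinates and complex embeddings were used only to check that canonical morphisms are invertible.
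\end{proof}

\begin{remark}
    The hypotheses on $X$ were used only to obtain the cover by stable affine open subsets.
    Theorem~\ref{thm:main} therefore holds for every $G$-scheme of finite type over $k$ that has such a cover.
\end{remark}

\begin{thebibliography}{HTT08}

\bibitem[BIK08]{BIK}
D.~Benson, S.~B. Iyengar and H.~Krause,
\emph{Local cohomology and support for triangulated categories},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), no.~4.

\bibitem[BN09]{BN}
D.~Ben-Zvi and D.~Nadler,
\emph{The character theory of a complex group},
arXiv:0904.1247.

\bibitem[DG13]{DG13}
V.~Drinfeld and D.~Gaitsgory,
\emph{On some finiteness questions for algebraic stacks},
Geom. Funct. Anal. \textbf{23} (2013), 149--294; arXiv:1108.5351.

\bibitem[DG15]{DG15}
V.~Drinfeld and D.~Gaitsgory,
\emph{Compact generation of the category of D-modules on the stack of $G$-bundles on a curve},
Camb. J. Math. \textbf{3} (2015), 19--125.

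\bibitem[H91]{Hei}
P.~Heinzner,
\emph{Geometric invariant theory on Stein spaces},
Math. Ann. \textbf{289} (1991), 631--662.

\bibitem[HTT08]{HTT}
R.~Hotta, K.~Takeuchi and T.~Tanisaki,
\emph{D-modules, perverse sheaves, and representation theory},
Progress in Mathematics 236, Birkh\"auser, 2008.

\bibitem[J20]{Jos}
R.~Joshua,
\emph{Equivariant derived categories for toroidal group imbeddings},
arXiv:2003.10109.

\bibitem[KS90]{KS}
M.~Kashiwara and P.~Schapira,
\emph{Sheaves on manifolds},
Grundlehren der mathematischen Wissenschaften 292, Springer, 1990.

\bibitem[Ki24]{Kin}
T.~Kinjo,
\emph{Decomposition theorem for good moduli morphisms},
arXiv:2407.06160.

\bibitem[Ko20]{Kop}
C.~Koppensteiner,
\emph{Hochschild cohomology of torus equivariant D-modules},
Int. Math. Res. Not. IMRN \textbf{2020}, no.~19, 6391--6420; arXiv:1506.07370.

\bibitem[L09]{Lur}
J.~Lurie,
\emph{Higher topos theory},
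Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[L17]{HA}
J.~Lurie,
\emph{Higher algebra},
manuscript, 2017.

\bibitem[Sj95]{Sja}
R.~Sjamaar,
\emph{Holomorphic slices, symplectic reduction and multiplicities of representations},
Ann. of Math. (2) \textbf{141} (1995), 87--129; arXiv:alg-geom/9304004.

\bibitem[Su74]{Sum}
H.~Sumihiro,
\emph{Equivariant completion},
J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\end{thebibliography}

\end{document}
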